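\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dom}{\trianglelefteq}

\begin{document}

\title{Forms on induced Specht modules, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ryom-Hansen's theorem that the invariant form on an
induced Specht module determines the powers of $q$ in the action on the Fock
space. The proof is a two-term recursion along the rows of the partition. It
uses neither the Murphy basis nor the seminormal form. The companion theorem
on restriction follows by adjunction.
\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this note is the link between Specht modules for the Hecke
algebra of type A and the Fock space of Lascoux, Leclerc and Thibon [LLT]. Our
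starting point is the paper [RH1] of Ryom-Hansen. Each subquotient of an induced
or restricted Specht module carries two natural invariant forms. He showed that
the cyclotomic valuations of their ratio count removable and indent nodes, just
as the exponents in the action of $U_q(\widehat{\mathfrak{sl}}_l)$ do.

\medskip

For restriction he could use the formula of James and Murphy [JM], see [DJ2] for
the Hecke algebra. Induction is the main case. There his proof goes through
Murphy's standard basis, the idempotents attached to tableaux, the seminormal
action of the generators and the hook formula for the lengths of the
idempotents, all from [M]. Ram and Tingley [RT] later proved an analogue for
Weyl modules by means of the Shapovalov determinant. Explicit expansions of
closely related vectors are found in [Ra], [RH2] and [FLT].

\medskip

We expand nothing in a basis. The projection onto a subquotient is left
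multiplication by one of a family of elements $P_k$, one for each row. We apply
all the $P_k$ to the same vector and compare the lengths for consecutive rows.
Each comparison contributes at most one removable node and one indent node. The
only representation theory needed is the classification of the simple modules,
the dominance lemma and the branching rule, all over $\mathbb Q(q)$.

\medskip

Some ingredients are borrowed. The operator we use is a Jucys--Murphy element,
although we do not assume its eigenvalues known. The idea of turning one
eigenvalue equation into a recursion is modelled on Freudenthal's use of the
Casimir operator. The orthogonality in the proof of Lemma 2 is a form of the
Garnir relations, and identity (\ref{merge}) is standard, compare [Ma2].

\medskip

The next section fixes notation and lists the facts we quote. The third section
proves the induction theorem. In the fourth we deduce the restriction theorem,
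including the formula of James and Murphy.

\section{\bf Preliminaries}

Let $K=\mathbb Q(q)$ and $[h]=(q^h-1)/(q-1)$. For $l>1$ let $\nu_l$ be the
valuation of $K$ at the $l$'th cyclotomic polynomial. For $h\geq 1$ we have
$\nu_l([h])=1$ if $l\mid h$, and $\nu_l([h])=0$ otherwise. We write $\doteq$ for
equality up to a factor $\pm q^s$.

\medskip

The Hecke algebra $H_n$ over $K$ has generators $T_1,\dots,T_{n-1}$, subject to
the braid relations and $(T_a-q)(T_a+1)=0$, and basis $\{T_w\mid w\in S_n\}$. Put
$$\bar T_a=qT_a^{-1}=T_a-(q-1).$$
Let $*$ be the antiautomorphism fixing the $T_a$, and let $\langle f,g\rangle$ be
the coefficient of $1$ in $fg^*$. The $T_w$ are orthogonal, with
$\langle T_w,T_w\rangle=q^{\ell(w)}$, and
$$\langle hf,g\rangle=\langle f,h^*g\rangle,\qquad
\langle fh,g\rangle=\langle f,gh^*\rangle .$$
The form is positive definite for real $q>0$, so $\langle f,f\rangle\neq0$ for
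$f\neq0$. Orthogonal projection onto a right ideal therefore exists, and it is a
module homomorphism. Hence $H_n$ is semisimple and nonisomorphic simple right
ideals are orthogonal.

\medskip

For a composition $\sigma$ of $n$ with Young subgroup $S_\sigma$, put
$$x_\sigma=\sum_{w\in S_\sigma}T_w,\qquad
y_\sigma=\sum_{w\in S_\sigma}(-q)^{-\ell(w)}T_w,\qquad
\gamma_\sigma=\sum_{w\in S_\sigma}q^{\ell(w)}=\prod_k\,[\sigma_k]!\,.$$
Then $T_wx_\sigma=q^{\ell(w)}x_\sigma$ for $w\in S_\sigma$, and
$y_\sigma^2\doteq\gamma_\sigma y_\sigma$. For a partition $\lambda$, let
$t^\lambda$ and $t_\lambda$ be the tableaux filled in along the rows and along
the columns. Permutations act on the right, and $w_\lambda$ is defined by
$t^\lambda w_\lambda=t_\lambda$. The Specht module is
$$S(\lambda)=z_\lambda H_n,\qquad z_\lambda=x_\lambda T_{w_\lambda}y_{\lambda'}.$$
The standard form on the permutation modules $x_\lambda H_n$ and
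$x_\lambda H_{n+1}$, and on their submodules, is
$$\langle\cdot,\cdot\rangle_\lambda=\gamma_\lambda^{-1}\langle\cdot,\cdot\rangle .$$
At $q=1$ it is the form of [J] for which the tabloids are orthonormal.

\medskip

We quote three classical facts, see [DJ1, \S4 and \S7] and [Ma1]. Here $\dom$ is
the dominance order.
\begin{itemize}
\item[(A)] The $S(\lambda)$ are absolutely simple and form a full set of pairwise
nonisomorphic simple modules. Moreover $x_\lambda H_ny_{\lambda'}=Kz_\lambda$.
\item[(B)] If $\sigma$ is a composition and $\lambda$ a partition of $n$, then
$x_\sigma H_ny_{\lambda'}=0$ unless $\sigma\dom\lambda$.
\item[(C)] $\Ind S(\lambda)$ is the direct sum, each taken once, of the $S(\mu)$
with $\mu$ obtained from $\lambda$ by adding a node. The same holds for
restriction and removing a node.
\end{itemize}
By (B), $S(\lambda)$ occurs in $x_\sigma H_n$ only if $\sigma\dom\lambda$, and
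$S(\rho)y_{\lambda'}=0$ unless $\rho\dom\lambda$.

\medskip

The content of the node $(a,b)$ is $b-a$, and its residue is the content modulo
$l$. An indent node of $\lambda$ is one that can be added to give a partition.
Let $\mu=\lambda\cup\{\tau\}$ with $\tau$ an indent node. Counting only nodes of
$\lambda$ with the same residue as $\tau$, we put
\begin{align*}
N^{\rm left}(\lambda,\mu)&=\#\{\text{removable, left of }\tau\}
 -\#\{\text{indent, left of }\tau\},\\
N^{\rm right}(\lambda,\mu)&=\#\{\text{indent, right of }\tau\}
 -\#\{\text{removable, right of }\tau\}.
\end{align*}
These are the exponents in the Fock space action of [LLT], with the signs used in
Theorems 3 and 1 of [RH1] respectively.

\section{\bf Induction functors}

Fix a partition $\lambda$ of $n$ with $r$ parts. Put $\lambda_{r+1}=0$ and
$n_k=\lambda_1+\dots+\lambda_k$, with $n_0=0$. For $1\le k\le r+1$ let $\lambda^k$
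be the composition obtained by adding a node to row $k$. Since $H_{n+1}$ is free
over $H_n$, we may identify $\Ind S(\lambda)$ with $I=z_\lambda H_{n+1}$. By (C)
it is an orthogonal sum
$$I=\bigoplus_k U_k,\qquad U_k\cong S(\lambda^k),$$
over those $k$ for which $\lambda^k$ is a partition.

\medskip

For $1\le a\le n+1$ and $1\le k\le r+1$ define
$$C_a=T_aT_{a+1}\cdots T_n,\qquad \bar C_a=\bar T_a\bar T_{a+1}\cdots\bar T_n,
\qquad P_k=\sum_{a=n_{k-1}+1}^{n_k+1}C_a ,$$
empty products being $1$. Both $C_a$ and $\bar C_a$ commute with $T_b$ for
$b\le a-2$, and the braid relations give
\begin{equation}\label{shift}
C_aT_b=T_{b+1}C_a,\qquad \bar C_aT_b=T_{b+1}\bar C_a\qquad(a\le b<n).
\end{equation}
So $C_{n_k+1}x_\lambda=x_\sigma C_{n_k+1}$ with
$\sigma=(\lambda_1,\dots,\lambda_k,1,\lambda_{k+1},\dots)$. Multiplying on the left
by $\sum_{a=n_{k-1}+1}^{n_k+1}T_a\cdots T_{n_k}$, the sum over the minimal coset
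representatives of $S_\sigma$ in $S_{\lambda^k}$, we get
\begin{equation}\label{merge}
P_k\,x_\lambda=x_{\lambda^k}\,C_{n_k+1}.
\end{equation}

Let $\mu=\lambda^i$ be a partition. Let $\tau=(i,\lambda_i+1)$ be the new node,
$c=\lambda_i+1-i$ its content, and $d$ its entry in $t_\mu$. The argument for
(\ref{merge}), applied to columns, gives
\begin{equation}\label{col}
C_d^*\,y_{\mu'}\in y_{\lambda'}H_{n+1}.
\end{equation}
Hence $I$ contains the vector
$$v_i=x_\lambda T_{w_\lambda}C_d^*\,y_{\mu'}.$$
Let $V_i$ be the submodule generated by the $v_k$ with $k\ge i$. This is the
filtration of [RH1, \S4], labelled by rows. There the subquotient at $i$ is
identified with $S(\mu)$ by $v_i\mapsto z_\mu$.

\begin{lemma}
We have $P_kU_i=0$ for all $k<i$, and $V_i=\bigoplus_{k\ge i}U_k$. Left
multiplication by $P_i$ maps $V_i$ onto $S(\mu)$, with $v_i\mapsto z_\mu$ and with
kernel $\bigoplus_{k>i}U_k$.
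\end{lemma}

\begin{proof}
The permutations underlying $C_{n_i+1}$, $T_{w_\lambda}$ and $C_d^*$ take $t^\mu$
first to $t^\lambda$ with $n+1$ at $\tau$, then to $t_\lambda$ with $n+1$ at
$\tau$, and then to $t_\mu$. Their lengths add. Indeed, $\ell(w_\mu)$ counts the
pairs of nodes that $t^\mu$ and $t_\mu$ order differently, and $\tau$ forms such a
pair with the $n-n_i$ nodes in lower rows and the $n+1-d$ nodes in later columns.
So $T_{w_\mu}=C_{n_i+1}T_{w_\lambda}C_d^*$, and (\ref{merge}) gives $P_iv_i=z_\mu$.

Let $k<i$, so that $\lambda^k\not\dom\mu$. By (\ref{merge}), left multiplication
by $P_k$ is a homomorphism $I\to x_{\lambda^k}H_{n+1}$, so it kills $U_i$ by (B).
Also by (B), $U_ky_{\mu'}=0$ whenever $U_k$ is defined, so $v_i$ has no component
in $U_k$. As $P_i$ kills the $U_k$ with $k>i$ but does not kill $v_i$, the
component of $v_i$ in $U_i$ is nonzero. The Lemma follows by descending induction
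on $i$.
\end{proof}

Thus $U_i$ is the orthogonal complement in $V_i$ of the preceding term of the
filtration, and $P_i$ is the prescribed isomorphism $U_i\to S(\mu)$. By Schur's
lemma there is a scalar $m=m(\lambda,\mu)$ with
\begin{equation}\label{m}
\langle\xi,\xi'\rangle_\lambda=m\,\langle P_i\xi,P_i\xi'\rangle_\mu
\qquad(\xi,\xi'\in U_i).
\end{equation}
This is the number to be determined. Fix $0\ne\xi\in U_i$ and put
$$\xi_k=C_{n_k+1}\xi,\qquad \bar\xi_k=\bar C_{n_k+1}\xi,\qquad
\eta_k=P_k\xi,\qquad \alpha_k=\langle\xi_k,\eta_k\rangle ,$$
where $k=0$ is allowed in the first two. By (\ref{merge}) we have
$T_a\eta_k=q\eta_k$ and $\bar T_a\eta_k=\eta_k$ for $n_{k-1}<a\le n_k$. Therefore
\begin{equation}\label{pair}
\langle\xi_{k-1},\eta_k\rangle=q^{\lambda_k}\alpha_k,\qquad
\langle\eta_k,\eta_k\rangle=[\lambda_k+1]\,\alpha_k .
\end{equation}
In particular $\alpha_i\neq0$. Since $\gamma_\mu=[\lambda_i+1]\gamma_\lambda$ and
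$\alpha_{r+1}=\langle\xi,\xi\rangle$, we find
\begin{equation}\label{ratio}
m=\alpha_{r+1}/\alpha_i .
\end{equation}
The next Lemma is the heart of the matter.

\begin{lemma}
For $1\le k\le r$ we have
$$[c+k-\lambda_k]\,\alpha_k=q^{\lambda_{k+1}}[c+k-\lambda_{k+1}]\,\alpha_{k+1}.$$
\end{lemma}

\begin{proof}
By (\ref{shift}), the Jucys--Murphy element $\bar C_1^{-1}C_1$ commutes with $H_n$.
Left multiplication by it is therefore an endomorphism of $I$, and by (A) and (C)
it acts on $U_i$ as a scalar $u$. Thus $\xi_0=u\bar\xi_0$. Put
$$\omega_k=\frac{q^ku\,\bar\xi_k-\xi_k}{q-1},\qquad\text{so that }\omega_0=0.$$
We shall twice use the telescoping sum
\begin{equation}\label{tel}
T_a\cdots T_e-\bar T_a\cdots\bar T_e
=(q-1)\sum_{b=a}^e\,(T_{b+1}\cdots T_e)(\bar T_a\cdots\bar T_{b-1}).
\end{equation}

\smallskip\noindent
{\it A recursion.} For $1\le k\le r+1$ let $O_k=T_{n_{k-1}+1}\cdots T_{n_k}$ and
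$\bar O_k=\bar T_{n_{k-1}+1}\cdots\bar T_{n_k}$. Then $O_k\xi_k=\xi_{k-1}$ and
$\bar O_k\bar\xi_k=\bar\xi_{k-1}$. The $\bar T_a$ with $n_{k-1}<a<n_k$ fix $\xi$,
and hence $\xi_k$. So (\ref{tel}) gives
$\xi_{k-1}-\bar O_k\xi_k=(q-1)(\eta_k-\xi_{k-1})$, which is equivalent to
\begin{equation}\label{rec}
\bar O_k\,\omega_k=q\,\omega_{k-1}+\eta_k .
\end{equation}

\smallskip\noindent
{\it An orthogonality.} Let $D_k=\sum_{a=n_k+2}^{n+1}C_aH_n\xi$. These subspaces
decrease with $k$, and $D_k=0$ if $n_k=n$. Each $D_k$ is stable under left
multiplication by $T_1,\dots,T_{n_k}$. It contains $\xi_k-\bar\xi_k$ by
(\ref{tel}), and for $k\le r$ it contains $\eta_{k+1}-\xi_k$ by the definition of
$P_{k+1}$.

We claim that $\eta_k$ and $\omega_k$ are orthogonal to $D_k$. For $\eta_k$ we may
assume $n_k<n$. The composition
$\sigma=(\lambda_1,\dots,\lambda_{k-1},\lambda_k+1,1,\dots,1)$ of $n$ is not
dominated by $\lambda$, so $x_\sigma H_n\xi=0$ by (B). Since $x_\sigma$ commutes
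with the $C_a$ for $a\ge n_k+2$, it kills $D_k$. But $x_\sigma^*=x_\sigma$ and
$x_\sigma\eta_k=\gamma_\sigma\eta_k$, so $\eta_k\perp D_k$. Now (\ref{rec}) and
induction on $k$ give $\omega_k\perp\bar O_k^*D_k=D_k$.

\smallskip\noindent
{\it Two pairings.} Let $A_k=\langle\omega_k,\xi_k\rangle$. By the claim,
$\langle\omega_{k-1},\eta_k\rangle=A_{k-1}$ and
$\langle\bar\xi_k,\eta_k\rangle=\alpha_k$. Pair (\ref{rec}) first with $\eta_k$,
which is fixed by $\bar O_k^*$, and then with $\xi_{k-1}=O_k\xi_k$, noting that
$\bar O_k^*O_k=q^{\lambda_k}$. With (\ref{pair}) this yields
\begin{align}
\frac{q^ku-1}{q-1}\,\alpha_k&=qA_{k-1}+[\lambda_k+1]\,\alpha_k,\label{one}\\
q^{\lambda_k}A_k&=qA_{k-1}+q^{\lambda_k}\alpha_k.\label{two}
\end{align}
By Lemma 1 we have $\eta_k=0$ for $k<i$, so $\omega_{i-1}=0$ by (\ref{rec}). The
case $k=i$ of (\ref{one}) then shows that $u=q^c$. Now (\ref{one}) and (\ref{two})
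become
$$A_{k-1}=q^{\lambda_k}[c+k-1-\lambda_k]\,\alpha_k,\qquad
A_k=[c+k-\lambda_k]\,\alpha_k .$$
Comparing the two resulting expressions for $A_k$ proves the Lemma.
\end{proof}

We can now prove Theorem 3 of [RH1], together with the exact value of $m$. Write
$h_{ab}$ for the hook lengths of $\mu$.

\begin{thm}
We have
$$m(\lambda,\mu)=q^{n_i-n}\prod_{k=i}^{r}\frac{[c+k-\lambda_k]}{[c+k-\lambda_{k+1}]}
=q^{n_i-n}\prod_{b=1}^{\lambda_i}\frac{[h_{ib}-1]}{[h_{ib}]},$$
and $\nu_l(m(\lambda,\mu))=N^{\rm left}(\lambda,\mu)$ for every $l>1$.
\end{thm}

\begin{proof}
For $k\ge i$ we have $c+k-\lambda_{k+1}\ge c+k-\lambda_k\ge1$, so the first formula
follows from (\ref{ratio}) and Lemma 2. If $\lambda_{k+1}<b\le\lambda_k$ then
$h_{ib}=c+k-b+1$. The product of $[h_{ib}-1]/[h_{ib}]$ over these $b$ is the $k$'th
factor, which gives the second formula.

The $k$'th factor is $1$ unless $\lambda_k>\lambda_{k+1}$. In that case
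$(k,\lambda_k)$ is a removable node of content $\lambda_k-k$, and
$(k+1,\lambda_{k+1}+1)$ is an indent node of content $\lambda_{k+1}-k$. Every
removable or indent node to the left of $\tau$ arises once in this way. The
numerator has valuation $1$ if the removable node has the residue of $\tau$, and
$0$ otherwise. The same holds for the denominator and the indent node.
\end{proof}

\noindent
{\bf Example:} For $\lambda=(4,2,2,1)$ and $i=1$ we get
$m=q^{-5}[5][7]/([3][6][8])$. Thus $\nu_3(m)=-2$, the two contributions coming from
the indent nodes $(2,3)$ and $(4,2)$.

\medskip\noindent
{\bf Remark:} The normalization of the forms matters. If (\ref{m}) is written with
$\langle\cdot,\cdot\rangle$ on both sides, the constant becomes $m/[\lambda_i+1]$.
The factor $[\lambda_i+1]$ is singled out in [RH1] just before Theorem 3, and it
must be left out of the valuation, as the standard forms do automatically. For
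$\lambda=(1)$, $\mu=(2)$ and $l=2$ one has $m=1/[2]$ and $N^{\rm left}=-1$, whereas
the unnormalized constant is $1/[2]^2$.

\section{\bf Restriction functors}

We keep the notation, but now fix $\mu$ and let $\lambda$ vary over the partitions
obtained from it by removing a node $\tau=(i,j)$. Put $p_\lambda=z_\mu C_d$. At
$q=1$ this is the polytabloid of $t_\lambda$ with $n+1$ placed at $\tau$. The
branching filtration of $\Res S(\mu)$ consists of the modules
$W_\lambda=\sum_{\rho\dom\lambda}p_\rho H_n$, and its subquotients are identified
with the $S(\lambda)$ by $p_\lambda\mapsto z_\lambda$. At $q=1$ these are the
filtration and the maps of [J, \S9] and [RH1, \S3].

Let $\epsilon_\lambda=\epsilon_\lambda^*$ be the central idempotent of $H_n$
belonging to $S(\lambda)$. We note that
\begin{equation}\label{z}
\langle z_\lambda,z_\lambda\rangle_\lambda\doteq\gamma_{\lambda'},
\end{equation}
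since $z_\lambda=\sum_{w\in S_{\lambda'}}(-q)^{-\ell(w)}x_\lambda T_{w_\lambda w}$,
the tableaux $t_\lambda w$ are distinct and row standard, and
$\ell(w_\lambda w)=\ell(w_\lambda)+\ell(w)$.

\begin{lemma}
$\langle p_\lambda\epsilon_\lambda,p_\lambda\epsilon_\lambda\rangle_\mu
\doteq m(\lambda',\mu')^{-1}\langle z_\lambda,z_\lambda\rangle_\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta=\epsilon_\lambda C_{n_i+1}^*z_\mu$. By (A) we have
$\epsilon_\lambda x_\lambda H_n=S(\lambda)$, so applying $*$ to (\ref{merge}) shows
that $\zeta\in I$. As $\zeta H_{n+1}$ is a quotient of $S(\mu)$, in fact
$\zeta\in U_i$. For $\xi\in U_i$ we have
$$[\lambda_i+1]\langle\xi,\zeta\rangle
=[\lambda_i+1]\langle C_{n_i+1}\xi,z_\mu\rangle=\langle P_i\xi,z_\mu\rangle ,$$
because $T_az_\mu=qz_\mu$ for $n_{i-1}<a\le n_i$. That is,
$\langle\xi,\zeta\rangle_\lambda=\langle P_i\xi,z_\mu\rangle_\mu$. Comparing with
(\ref{m}) gives $P_i\zeta=z_\mu/m(\lambda,\mu)$. Taking $\xi=\zeta$ and using
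(\ref{z}), we get
\begin{equation}\label{zeta}
\langle\zeta,\zeta\rangle\doteq\gamma_\lambda\gamma_{\mu'}/m(\lambda,\mu).
\end{equation}

Let $\dagger$ be the ring antiautomorphism with $q\mapsto q^{-1}$ and
$T_a\mapsto-q^{-1}T_a$. It satisfies
$\langle f^\dagger,f^\dagger\rangle=\langle f,f\rangle^\dagger$ and
$[h]^\dagger\doteq[h]$, and it interchanges $x_\sigma$ and $y_\sigma$. As
$w_{\mu'}=w_\mu^{-1}$, we get $z_{\mu'}^\dagger\doteq z_\mu$, and likewise
$\epsilon_{\lambda'}^\dagger=\epsilon_\lambda$. The vector $\zeta$ for the pair
$(\lambda',\mu')$ is $\epsilon_{\lambda'}C_d^*z_{\mu'}$, and its image under
$\dagger$ is $\doteq p_\lambda\epsilon_\lambda$. So (\ref{zeta}) and Theorem 1 give
$\langle p_\lambda\epsilon_\lambda,p_\lambda\epsilon_\lambda\rangle
\doteq\gamma_{\lambda'}\gamma_\mu/m(\lambda',\mu')$. Divide by $\gamma_\mu$ and use
(\ref{z}).
\end{proof}

By (\ref{col}) we have $p_\lambda\in H_{n+1}y_{\lambda'}$. So
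$p_\lambda\epsilon_\rho=0$ unless $\rho\dom\lambda$, while
$p_\lambda\epsilon_\lambda\ne0$ by Lemma 3. By (C) it follows that
$W_\lambda=\bigoplus_{\rho\dom\lambda}S(\mu)\epsilon_\rho$. The orthogonal
complement of the preceding term is thus $S(\mu)\epsilon_\lambda$. Since
$S(\lambda)y_{\lambda'}=Kz_\lambda$, there is indeed a unique isomorphism
$S(\mu)\epsilon_\lambda\to S(\lambda)$ with
$p_\lambda\epsilon_\lambda\mapsto z_\lambda$. Let $m^{\rm res}$ be the ratio of
$\langle\cdot,\cdot\rangle_\mu$ to the pullback of
$\langle\cdot,\cdot\rangle_\lambda$ along it.

\begin{thm}
We have
$$m^{\rm res}\doteq\prod_{a=1}^{i-1}\frac{[h_{aj}]}{[h_{aj}-1]},$$
and $\nu_l(m^{\rm res})=N^{\rm right}(\lambda,\mu)$ for every $l>1$.
\end{thm}

\begin{proof}
Lemma 3 says that $m^{\rm res}\doteq m(\lambda',\mu')^{-1}$. Apply Theorem 1 to
$(\lambda',\mu')$. Conjugation negates residues, and it interchanges left and right
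for removable and indent nodes, so
$N^{\rm left}(\lambda',\mu')=-N^{\rm right}(\lambda,\mu)$.
\end{proof}

\noindent
{\bf Remark:} The vectors $v_i$, $p_\lambda$ and $z_\lambda$ are defined over
$\mathbb Z[q,q^{-1}]$. The central idempotents are regular at $q=1$, where they
become those of the rational group algebra. Hence $m$ and $m^{\rm res}$ specialize
to the corresponding positive constants for the symmetric group. In this way
Theorem 2 contains both the formula of [JM] and Theorem 1 of [RH1].

\begin{thebibliography}{RH2}

\bibitem[DJ1]{DJ1} R. Dipper, G. James, Representations of Hecke algebras of
general linear groups, Proc. London Math. Soc. (3) 52 (1986), 20--52.

\bibitem[DJ2]{DJ2} R. Dipper, G. James, Blocks and idempotents of Hecke algebras of
general linear groups, Proc. London Math. Soc. (3) 54 (1987), 57--82.

\bibitem[FLT]{FLT} M. Fang, K. J. Lim, K. M. Tan, Young's seminormal basis vectors
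and their denominators, arXiv:2007.11188.

\bibitem[J]{J} G. D. James, The representation theory of the symmetric groups,
Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JM]{JM} G. D. James, G. E. Murphy, The determinant of the Gram matrix for
a Specht module, J. Algebra 59 (1979), 222--235.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc, J.-Y. Thibon, Hecke algebras at roots of
unity and crystal bases of quantum affine algebras, Comm. Math. Phys. 181 (1996),
205--263.

\bibitem[Ma1]{Ma1} A. Mathas, Iwahori--Hecke algebras and Schur algebras of the
symmetric group, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.

\bibitem[Ma2]{Ma2} A. Mathas, A Specht filtration of an induced Specht module,
J. Algebra 322 (2009), 893--902.

\bibitem[M]{M} G. E. Murphy, On the representation theory of the symmetric groups
and associated Hecke algebras, J. Algebra 152 (1992), 492--513.

\bibitem[Ra]{Ra} C. Raicu, Products of Young symmetrizers and ideals in the generic
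tensor algebra, arXiv:1301.7511.

\bibitem[RT]{RT} A. Ram, P. Tingley, Universal Verma modules and the Misra--Miwa
Fock space, arXiv:1002.0558.

\bibitem[RH1]{RH1} S. Ryom-Hansen, Grading the translation functors in type A,
J. Algebra 274 (2004), 138--163. Numbering as in arXiv:math/0301285.

\bibitem[RH2]{RH2} S. Ryom-Hansen, On the denominators of Young's seminormal basis,
arXiv:0904.4243.

\end{thebibliography}

\end{document}
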